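\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\def\paragraph#1{\par\medskip\noindent\textbf{#1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CII}{\mathbb C_{\mathrm{II}}}
\newcommand{\are}{\alpha_{\mathrm{re}}}
\newcommand{\aim}{\alpha_{\mathrm{im}}}
\newcommand{\ep}{\epsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\sd}{\mathsf d}
\newcommand{\sr}{\mathsf r}
\newcommand{\cW}{\mathcal W}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rhp}{Riemann-Hilbert Problem}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Sharp decay conditions for modulational instability]{Long-time asymptotics for the focusing nonlinear Schr\"odinger equation on a nonzero background: sharp decay rates and algebraic tails}
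\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how a perturbation of the constant background must decay if the solution of the focusing nonlinear Schr\"odinger equation is to approach the plane waves and modulated elliptic waves of Biondini and Mantzavinos. To each ray $x=\xi t$ we attach a bounded region of the spectral plane, its lens. If the solution has the universal behavior along the ray, then the reflection coefficient continues meromorphically to the lens. Conversely, a continuation that is regular at the boundary of the lens gives the universal asymptotics with error $O(t^{-1/2})$, except on rays where certain scattering coefficients vanish. It follows that, on a unit background, the weight $e^{\ep|x|}$ guarantees the plane wave asymptotics if and only if $\ep\ge(5\sqrt5-11)^{1/2}$, and the elliptic asymptotics if and only if $\ep\ge\ep_2$, where $\ep_2\approx0.774$ is given by elliptic integrals. The asymptotics also holds for tails that decay only like $|x|^{-\beta}$, $\beta>1$, provided that they are analytic in a sector of half-angle greater than $\pi/4$. This angle is sharp.
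\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the behavior as $t\to\infty$ of solutions of the focusing nonlinear Schr\"odinger (NLS) equation with nonzero boundary conditions,
\begin{equation}\label{nls}
iq_t+q_{xx}+2(|q|^2-1)q=0,\qquad \lim_{x\to\pm\infty}q(x,0)=q_\pm,\qquad |q_\pm|=1 .
\end{equation}
A background of amplitude $q_o$ is reduced to this case by scaling, and all decay rates below are then multiplied by $q_o$. Since $x\mapsto-x$ is a symmetry, we consider only rays $x=\xi t$ with $\xi<0$.

The background is modulationally unstable. Using the inverse scattering transform of \cite{BK} and the method of Deift and Zhou \cite{DZ}, Biondini and Mantzavinos \cite{BM} described what becomes of a localized perturbation without discrete spectrum. Up to $O(t^{-1/2})$, the solution is a plane wave for $|\xi|>4\sqrt2$. In the wedge $0<|\xi|<4\sqrt2$ it is the modulated elliptic wave predicted by Whitham theory \cite{EGKK,Kam}. Only the phases depend on the datum, and in this sense the behavior is universal. A pair of eigenvalues was added by Biondini, Li and Mantzavinos \cite{BLM}, and the edges of the wedge were recently analyzed by Zhang, Geng and Wang \cite{ZGW}.

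All of these works assume exponential decay,
\begin{equation}\label{exp}
e^{\ep|x|}\big(q(x,0)-q_\pm\big)\in L^1(\R^\pm).
\end{equation}
The preprint of \cite{BM} allows any $\ep>0$, while \cite{BLM,ZGW} take $\ep=1$. Whether the result persists for algebraic or other slow decay is posed as an open problem in \cite{BM,BLMT}. We find the optimal values of $\ep$, which lie strictly between $0$ and $1$, and we extend the result to a class of algebraic tails with the optimal sector of analyticity. Both facts come from a spectral condition that is necessary and, apart from boundary behavior, sufficient.

Throughout, $q(\cdot,0)\in H^2_{\rm loc}$, and each of its two tails is of one of the following types. We call such data \emph{admissible}.
\begin{itemize}
\item[(W)] $(1+|x|)\,\partial_x^j(q(x,0)-q_\pm)\in L^2(\R^\pm)$ for $j=0,1,2$.
\item[(S$_\beta$)] For some $x_0>0$ and $\vartheta\in(\frac\pi4,\frac\pi2)$, the tail extends holomorphically to the sector $|\arg(\pm z-x_0)|<\vartheta$, and $|q(z,0)-q_\pm|\le C|z|^{-\beta}$ there, with $\beta>1$.
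\end{itemize}
Let $\cW_\xi$ be the compact family of limiting waves of \cite{BM}, which is recalled in Section~\ref{s:prelim}. It consists of the unimodular constants if $\xi<-4\sqrt2$. In the wedge it consists of elliptic solutions $W$ of the equation, with
\[
|W(x,t)|^2=(1+\aim)^2-4\aim\operatorname{sn}^2\big(|\alpha+i|(x-2\are t-x_*),m\big),
\]
where $\alpha=\are+i\aim$ and $m$ are the functions of $\xi$ defined by \eqref{param}. We call the ray $\xi$ \emph{universal} if there are $W_{t_0}\in\cW_\xi$ such that
\begin{equation}\label{univ}
q(\xi t_0+x,t_0+t)-W_{t_0}(x,t)\to0,\qquad t_0\to\infty,
\end{equation}
locally uniformly in $(x,t)$. This is weaker than the existence of one $W\in\cW_\xi$ such that
\begin{equation}\label{asy}
\sup_{|x-\xi t|\le L}|q(x,t)-W(x,t)|=O(t^{-1/2})\quad\text{for every }L>0 .
\end{equation}

We use the Jost column $\Psi_{-1}$, the scattering coefficients $\bar a$, $b$, $r=-b/\bar a$, and the phase function $h(\xi,k)$ of \cite{BM}. The functions $\Psi_{-1}$, $b$, $r$ are initially defined only on $\Sigma=\R\cup B$, where $B=i[-1,1]$. The curves $\Im h=0$ cut one bounded region $D(\xi)$ out of the second quadrant. We call it the \emph{lens}; one of its sides is the open segment $B^+$ from $0$ to $i$. Among these curves are an unbounded arc $\Gamma_\infty$ and, in the wedge, a band $\Gamma_0\subset\partial D(\xi)$ (see Lemma~\ref{l:sign}). Once $b$ has been continued to the closed lens, we call $\xi$ \emph{regular} if $\bar a$ has no zero on the closed arc $\Gamma_\infty$ and, in the wedge, $b$ has no zero on the closed arc $\Gamma_0$. In Theorems \ref{t:nec}--\ref{t:alg} the datum is admissible, $\xi<0$ and $\xi\ne-4\sqrt2$.

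\begin{theorem}[Necessary condition]\label{t:nec}
If the ray $\xi$ is universal, then $\Psi_{-1}(0,0,k)$, and hence $r(k)$, continues meromorphically from the left side of $B^+$ to all of $D(\xi)$.
\end{theorem}

\begin{theorem}[Sufficient condition]\label{t:suf}
Let $(1+|x|)(q(x,0)-q_-)\in L^1(\R^-)$. Suppose that $\Psi_{-1}(0,0,k)$ extends from $\Sigma\cap\partial D(\xi)$ to a meromorphic function on $D(\xi)$ with finitely many poles. Suppose that the extension is continuous up to $\partial D(\xi)$, and that its derivative is continuous up to $\partial D(\xi)\setminus\{i\}$ and is $o(|k-i|^{-1})$ at $i$. If $\xi$ is regular, then \eqref{asy} holds, and the phases of $W$ are given by \eqref{phases}.
\end{theorem}

\begin{theorem}[Sharp exponential rates]\label{t:exp}
With $\alpha(m)$ as in \eqref{param}, put
\[
\ep_1=(5\sqrt5-11)^{1/2}\approx0.425,\qquad
\ep_2=2\max_{0<m<1}\big|\Im\big(\alpha(m)^2+1\big)^{1/2}\big|\approx0.774 .
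\]
Then $\ep_1\le\ep_2<1$, and the following statements hold.
\begin{itemize}
\item[(i)] If the left tail satisfies \eqref{exp} with $\ep\ge\ep_1$, then \eqref{asy} holds for almost every $\xi<-4\sqrt2$. If there is no discrete spectrum, it holds for every such $\xi$, with $W=q_-e^{2ig_\infty}$ and $g_\infty$ given by \eqref{ginf}.
\item[(ii)] If the left tail satisfies \eqref{exp} with $\ep\ge\ep_2$, and $r\not\equiv0$ on $B^+$, then \eqref{asy} holds for almost every $\xi\in(-4\sqrt2,0)$.
\item[(iii)] If $\ep<\ep_1$, there are arbitrarily small smooth perturbations of $q\equiv1$ that satisfy \eqref{exp} and have no discrete spectrum, for which no ray in some open subinterval of $(-\infty,-4\sqrt2)$ is universal. If $\ep<\ep_2$, the same is true for a subinterval of $(-4\sqrt2,0)$.
\end{itemize}
\end{theorem}

\begin{corollary}[Exact criterion in the plane wave region]\label{c:iff}
Let the left tail satisfy \eqref{exp} for some $\ep>0$, and let $V\ge4\sqrt2$. Almost every ray $\xi<-V$ is universal if and only if $\Psi_{-1}(0,0,k)$ continues meromorphically from $B^+$ to $D(-V)$. In that case \eqref{asy} holds for almost every $\xi<-V$.
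\end{corollary}

\begin{theorem}[Algebraic tails]\label{t:alg}
Let the left tail be of type \textup{(S$_\beta$)}. Then \eqref{asy} holds, with error $O(t^{-1/2}+t^{1-\beta})$, for every regular $\xi$. Almost every $\xi<-4\sqrt2$ is regular, and so is almost every $\xi\in(-4\sqrt2,0)$ if $r\not\equiv0$ on $B^+$. The conclusion is false if $\pi/4$ is replaced in \textup{(S$_\beta$)} by any smaller angle.
\end{theorem}

Theorem~\ref{t:alg} covers, for example, $1+c/(1+x^2)$ and $1+c\operatorname{sech}(\ep x)$ for all $c\in\C$ and $\ep>0$. Some condition on $r$ is needed in the wedge, as $q\equiv1$ shows; it is implicit in \cite{BM}, where the jumps on the band contain $1/r$. Part (iii) of Theorem~\ref{t:exp} shows that the statement in the preprint of \cite{BM} is not correct for small $\ep$ (see Remark~\ref{r:baire}). The value $\ep=1$ used later is safe.

The phase function, the modulation equations and the limiting waves are those of \cite{EGKK,Kam,BM}. The boundary of $D(-4\sqrt2)$ and the path of $\alpha$ appear in \cite{BLM}, where they separate different soliton regimes. That slowly decaying tails can speed up a front is a familiar feature of propagation into unstable states \cite{vS}. Our proof of sufficiency uses the $\db$ form of steepest descent \cite{MM,DM} and, as in \cite{BiM}, the entire fundamental matrix of the Lax pair. The proof of necessity is an argument of Poincar\'e--Perron type, and analytic tails are handled by the classical device of rotating the $x$-contour.

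Section~\ref{s:ist} collects the scattering theory, and Section~\ref{s:prelim} describes the lenses. Theorems \ref{t:nec}--\ref{t:alg} are proved in Sections \ref{s:nec}--\ref{s:alg}, respectively. Section~\ref{s:disc} lists what remains open, and the error estimate is proved in the Appendix.

\section{Scattering theory with nonzero boundary conditions}\label{s:ist}

\paragraph{The solution.}
For bounded data with derivative in $L^2$, equation \eqref{nls} has a unique global solution, and $\|q\|_\infty+\|q_x\|_2$ is bounded on bounded time intervals \cite[Theorem 1]{Ath}. Subtract a smooth function equal to $q_\pm$ near $\pm\infty$. The usual energy estimates then propagate the $H^2$ norm of the difference, and its $H^1$ norm with weight $(1+|x|)^\sigma$, for a suitable $\sigma\in(\frac12,1]$. Hence $q_x$ is continuous, and $q-q_\pm$ and $q_x$ lie in $L^1(\R^\pm)$ locally uniformly in $t$.

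\paragraph{Direct problem.}
The Lax pair is $\Psi_x=X\Psi$, $\Psi_t=T\Psi$, where
\[
X=ik\sigma_3+Q,\qquad T=-2ik^2\sigma_3+i\sigma_3(Q_x-Q^2-I)-2kQ,\qquad Q=\begin{pmatrix}0&q\\-\bar q&0\end{pmatrix}.
\]
Let $\Phi(x,t,k)$ be the solution with $\Phi(0,0,k)=I$. It is entire in $k$, has determinant $1$, and lies in $SU(2)$ for real $k$. Let $\lambda=(k^2+1)^{1/2}\sim k$ be cut along $B$, and put
\[
E_\pm=\begin{pmatrix}1&i(\lambda-k)/\bar q_\pm\\ i(\lambda-k)/q_\pm&1\end{pmatrix},\qquad
d=\det E_\pm=\frac{2\lambda}{\lambda+k},\qquad \theta=\lambda(\xi-2k).
\]
The Jost solutions $\Psi_\pm=(\Psi_{\pm1},\Psi_{\pm2})$ solve both Lax equations and behave like $E_\pm e^{i\lambda(x-2kt)\sigma_3}$ as $x\to\pm\infty$ \cite[Section 2]{BM}. With $d^{1/2}\to1$ at infinity, define
\[
v_+=d^{-1/2}\Psi_{+1}(0,0,k),\qquad v_-=d^{-1/2}\Psi_{-2}(0,0,k),\qquad \tilde v=d^{-1/2}\Psi_{-1}(0,0,k).
\]
These are unit vectors for real $k$, and
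\[
\det(\tilde v,v_-)=1,\qquad \bar a=\det(v_+,v_-),\qquad b=\det(v_+,\tilde v).
\]
``No discrete spectrum'' means, as in \cite{BM}, that $\bar a\neq0$ on $\C^+\cup\Sigma$. Superscripts $+$ and $-$ denote boundary values from the left and from the right. With $B$ oriented upwards, comparison of the normalizations at $x=-\infty$ gives
\begin{equation}\label{cut}
\tilde v^+=-i\bar q_-\,v_-^-\qquad\text{on }B^+ .
\end{equation}
Thus continuing $\tilde v$ into the lens is the same as continuing $v_-$ through the cut.

The function $\mu=e^{-i\lambda x}\Psi_{-1}(x,0,k)$ solves the Volterra equation
\begin{equation}\label{volt}
\mu(x)=E_-e_1+\int_{-\infty}^x\mathcal K(x-y)\big(Q(y,0)-Q_-\big)\mu(y)\,dy,\quad
\mathcal K(s)=\frac{1+e^{-2i\lambda s}}2+\frac{1-e^{-2i\lambda s}}{2i\lambda}X_- ,
\end{equation}
where $Q_-$ and $X_-$ are the limits at $x=-\infty$. The other columns solve analogous equations.

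\begin{lemma}\label{l:cont}
\textup{(i)} If the left tail satisfies \eqref{exp}, then $\Psi_{-1}(0,0,k)$ is holomorphic on the part $\Im\lambda<\ep/2$ of the Riemann surface of $\lambda$, including $\lambda=0$.

\textup{(ii)} If the left tail is of type \textup{(S$_\beta$)} and $\frac\pi4<\phi<\vartheta$, then $\Psi_{-1}(x,0,k)$ is holomorphic for $\pi-\phi<\arg\lambda<2\pi-\phi$ and extends holomorphically in $x$ to the sector. There $\mu(z)=E_-e_1+O(|z|^{1-\beta})$, uniformly for $\lambda\neq0$ in compact sets. The analogous estimate holds for $\Psi_{-2}$ when $\Im\lambda\ge0$.

\textup{(iii)} If $(1+|x|)(q(x,0)-q_-)\in L^1(\R^-)$, then $\Psi_{-2}(0,0,k)$ is continuous and nonzero at $k=i$.
\end{lemma}

\begin{proof}
For bounded $k$ we have $|\mathcal K(s)|\le C(1+\min(|s|,|\lambda|^{-1}))\max(1,|e^{-2i\lambda s}|)$. For $y\le x\le0$ we have $0\le x-y\le|y|$. So the Neumann series converges in cases (i) and (iii). In case (ii), integrate along $y=z-\sigma e^{i\phi}$, $\sigma>0$, where $|e^{-2i\lambda(z-y)}|\le1$. The entry $\bar q(y)$ is continued as $\overline{q(\bar y)}$. For $\lambda<0$ this gives the original solution, by Cauchy's theorem. For $\Psi_{-2}$ use horizontal rays.
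\end{proof}

\begin{lemma}\label{l:jost}
The vectors $v_\pm$ are holomorphic and nonzero in $\C^+\setminus B$, and are locally $C^{1/2}$ up to the boundary except at $i$. As $k\to\infty$ in $\overline{\C^+}$ with $(x,t)$ fixed, we have $\bar a=1+O(1/k)$ and
\begin{equation}\label{largek}
\Phi v_+e^{-i\lambda(x-2kt)}\to e_1,\qquad \Phi v_-e^{i\lambda(x-2kt)}\to e_2 .
\end{equation}
Along $\arg k=\pi/4$ the first entry of the second vector is $iq(x,t)/(2k)+o(1/k)$. On real intervals $[k,k+1]$ the $C^{1/2}$ norms of $v_+-e_1$ and $v_--e_2$ are $O(1/|k|)$.
\end{lemma}

\begin{proof}
Analyticity and the large-$k$ behavior follow from the Volterra equations and one integration by parts, as in \cite{BK}, because $q-q_\pm$ and $q_x$ are integrable. For a tail of type (W), the H\"older bounds follow from
\[
|e^{2i\lambda s}-e^{2i\lambda's}|\le2\min(1,|\lambda-\lambda'|s),\qquad
\int\min(1,\delta|y|)\,|f(y)|\,dy\le C\delta^{1/2}\|yf\|_2 .
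\]
These are applied to $f=q-q_\pm$ and, after the integration by parts that produces the factor $1/k$, to $f=q_x$. For a tail of type (S$_\beta$), rotating the ray in either direction continues the vector across $\Sigma\setminus\{\pm i\}$. The $O(1/k)$ bound then holds in a strip around $\R$, and Cauchy's estimate applies.
\end{proof}

\section{Long-time asymptotics: preliminaries}\label{s:prelim}

\paragraph{The phase function.}
For $\xi\le-4\sqrt2$ put $\gamma=p=\lambda$, $\omega=-2k\lambda$ and $h=\xi p+\omega=\theta$. Then $h'=-4(k-k_1)(k-k_2)/\lambda$, with $k_{1,2}=\frac18(\xi\mp\sqrt{\xi^2-32})$.

For the wedge, let $K,E$ be the complete elliptic integrals of modulus $m\in(0,1)$. Put $m'=\sqrt{1-m^2}$, $\tau=m'^2K/E$, and
\begin{equation}\label{param}
\aim=\frac{2(1-\tau)}{m^2}-1,\quad \are=-\frac{2\sqrt{m'^2-\tau^2}}{m^2},\quad k_o=\frac{1-\aim^2}{2\are},\quad \xi=4(\are+k_o).
\end{equation}
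These formulae solve the modulation equations \cite{EGKK,Kam,BLM},
\begin{equation}\label{mod}
m^2|\alpha+i|^2=4\aim,\qquad |\alpha-i|^2K=\Re(\alpha^2+1)\,E .
\end{equation}
The inequalities $m'K<E<K$ give $\are<0$, $k_o<0$ and $0<\aim<1$. As $m\to0$, both $\alpha$ and $k_o$ tend to $-1/\sqrt2$, and $\xi\to-4\sqrt2$. As $m\to1$, we have $\alpha\to i$, $k_o\to0$ and $\xi\to0$.

Let $\gamma=[(k^2+1)(k-\alpha)(k-\bar\alpha)]^{1/2}\sim k^2$, with cuts $B$ and $\tilde B=[\bar\alpha,\alpha]$. Let $p=k+O(1/k)$ be the odd Abelian integral of the second kind with real periods, and put
\begin{equation}\label{hdef}
\omega=\aim^2-2\gamma-2\are\,p,\qquad h=\xi p+\omega=\theta+O(1/k).
\end{equation}
The modulation equations are equivalent to
\[
h'=-4(k-k_o)(k-\alpha)(k-\bar\alpha)/\gamma ,
\]
so $h$ is the phase function of \cite{BM} up to a real constant. In both regions $p$ and $\omega$ are real on $\R$, and $p^++p^-$ and $\omega^++\omega^-$ are real constants on each cut.

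The differential $\partial_m(dh)-\xi'(m)\,dp$ is holomorphic and has real periods, so it vanishes. If $\xi'(m)=0$, then $\partial_m(dh)=0$. This forces $\alpha'(m)=0$, contrary to the first equation in \eqref{mod}. Hence $m\mapsto\xi$ is an analytic bijection onto $(-4\sqrt2,0)$, and
\begin{equation}\label{dxi}
\partial_\xi h=p .
\end{equation}
As $m\to0$ we have $h\to\theta$ and, by \eqref{hdef}, $p\to\lambda$. As $m\to1$ we have $h\to-2k^2-1$ off $B$. The function $u=|\Im h|$ does not depend on the cuts. It is subharmonic in $k$ and jointly continuous in $(\xi,k)$.

\paragraph{The sign structure of $\Im h$.}
Write $\CII$ for the open second quadrant.

\begin{lemma}\label{l:sign}
If $\xi\le-4\sqrt2$, the zero set of $u$ in $\C^+$ consists of an arc $\Gamma_\infty$ from $k_1$ to $\infty$ and an arc $\Gamma_i$ from $k_2$ to $i$. In the wedge it consists of $\Gamma_0$ from $k_o$ to $\alpha$, $\Gamma_\infty$ from $\alpha$ to $\infty$, and $\Gamma_i$ from $\alpha$ to $i$. Except for their endpoints, the arcs lie in $\CII$. The arc $\Gamma_i$ is not tangent to $B$.
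\end{lemma}

\begin{proof}
We first show that $u(iy)>0$ for $y>0$, $y\ne1$. For $h=\theta$ this is immediate. In the wedge, write $h'=-4(k-k_o)S/\lambda$ with $S=\gamma/\lambda$. The argument $\chi(y)$ of $(iy-k_o)S(iy)$ increases strictly from $0$ and stays below $\pi$. On the right side of $B^+$, the derivative $\partial_y\Im h$ has the sign of $-\cos\chi$, and $\Im h$ vanishes at $y=0$ and $y=1$. So $\cos\chi$ changes sign exactly once in $(0,1)$, and $\Im h<0$ there. Moreover $\cos\chi(1)\neq0$, so $u(iy)$ is of exact order $(1-y)^{1/2}$, which gives the non-tangency. For $y>1$ the derivative has the sign of $-\sin\chi<0$.

The zero set is smooth except at $i$ and at the zeros of $h'$. One arc ends at $i$, and one tends to infinity, asymptotically to $\Re k=\xi/4$. One arc leaves each simple real zero of $h'$ into $\C^+$, two leave a double zero, and three leave $\alpha$. By the maximum principle, $\{u>0\}$ has no bounded component. In the wedge this forces the three arcs from $\alpha$ to end at $k_o$, $i$ and $\infty$. Otherwise it excludes an arc from $k_1$ to $k_2$, and arcs from $k_1$ to $i$ and from $k_2$ to $\infty$ would have to cross in $\CII$.
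\end{proof}

The arcs and $B^+$ divide $\C^+$ into three regions: the bounded lens $D=D(\xi)$, the region $\Omega_1$ to the left of $\Gamma_\infty$, and the region $\Omega_2$ that contains the first quadrant. We put $G=\Omega_2\cup B^+\cup D$.

\paragraph{The union of the lenses.}
For $\xi$ in the wedge let $R(\xi)=\{\are<\Re k<0,\ 0<\Im k<\aim\}$, and let $\cU$ be the union of these rectangles.

\begin{lemma}\label{l:union}
In the wedge, $|\alpha|<1$ and $R(\xi)\subset D(\xi)$. For every $\xi<0$ we have $D(\xi)\subset\overline\cU$.
\end{lemma}

\begin{proof}
On $R(\xi)$ and its sides,
\[
\arg h'=\arg(k-k_o)+\tfrac12\arg\big((k-\are)^2+\aim^2\big)-\tfrac12\arg(1+k^2).
\]
On the left side the second term is zero, and the third increases from $0$ and stays below $\pi/4$. Since $\Im h$ vanishes at both ends of this side, $\Re h'$ must change sign on it. If $k_o\ge\are$, then $\arg h'\in(\frac\pi2,\frac{5\pi}4)$ there, which is impossible. So $k_o<\are$, that is,
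\begin{equation}\label{ineq}
2\are^2<1-\aim^2 .
\end{equation}
In particular $|\alpha|<1$. Now $\arg h'$ increases along the left side from $0$ and stays below $3\pi/4$, so $\Im h>0$ on that side. Inside $R(\xi)$ the three terms are positive and their sum is less than $\pi$. Hence $\Im h$ increases with $\Re k$ and is positive in $R(\xi)$. This gives $R(\xi)\subset D(\xi)$.

Let $\mathcal O=\{\Re k<0,\ 0<\Im k\le1\}\setminus\overline\cU$. This set is connected and meets no cut. We claim that $\Im\gamma<0$ on $\mathcal O$ for $\xi$ in the wedge. This holds far to the left, so it suffices to exclude $\gamma^2\ge0$ at a point $k=-n+iy\in\mathcal O$. Since $\Im(k^2+1)<0$, such a point has $l=-n-\are>0$, and hence $y>\aim$. The equation $\Im\gamma^2=0$ reads
\[
l(1-y^2)+n(y^2-\aim^2)=nl(l-n).
\]
The left side is positive, so $l>n$. The left side is then at least $n(1-\aim^2)$, while the right side is less than $n\are^2$. This contradicts \eqref{ineq} and proves the claim.

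Fix $k\in\mathcal O$. At a zero of $\xi\mapsto\Im h$, equations \eqref{hdef} and \eqref{dxi} give $\partial_\xi\Im h=2\Im\gamma/(\xi-2\are)>0$ in the wedge. Outside the wedge, $\partial_\xi\Im h=\Im\lambda>0$. Moreover $\Im h<0$ as $\xi\to-\infty$ and $\Im h>0$ as $\xi\to0$, locally uniformly in $k$. Therefore the two subsets of $(-\infty,0)\times\mathcal O$ on which $\Im h<0$ and $\Im h>0$ are connected.

For $k\in\CII$, membership in $\Omega_1$, $\Omega_2$ or $D$ is an open condition on $(\xi,k)$. Indeed, it means that $k$ is joined within $\CII\cap\{u>0\}$ to a point far to the left, near $2i$, or near $i/2$, respectively. So the region containing $k$ is the same throughout each of the two connected sets. It is $\Omega_2$ for the first set (take $\xi\to-\infty$) and $\Omega_1$ for the second (take $\Re k\to-\infty$). Hence $D(\xi)\cap\mathcal O=\emptyset$. Since $D(\xi)$ is connected and $\mathcal O$ contains the half-line $\Im k=1$, $\Re k<0$, we conclude that $D(\xi)\subset\overline\cU$.
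\end{proof}

\begin{lemma}\label{l:move}
\textup{(i)} A point $k\in\CII$ lies on one of the arcs for at most countably many $\xi$.

\textup{(ii)} If $\xi<\xi'\le-4\sqrt2$, then $\overline{D(\xi)}\cap\CII\subset D(\xi')$, and $D(\xi')=\bigcup_{\xi<\xi'}D(\xi)$.

\textup{(iii)} Almost every $\xi<-4\sqrt2$ is regular. Suppose that $b\not\equiv0$ is holomorphic in a connected open subset of $\CII$ adjacent to the negative axis, and is continuous up to that axis. Then almost every $\xi$ in the wedge whose band lies in this set is regular.
\end{lemma}

\begin{proof}
For $\xi\le-4\sqrt2$ we have $\partial_\xi\Im h=\Im\lambda>0$. This gives (i) in that range, and also (ii), since a compact path in $G$ stays in $G$ when $\xi$ is perturbed. In the wedge, a branch of $\Im h$ is real analytic in $m$, except at the one value, if any, where $\alpha=k$. If its zeros accumulated at another interior value, it would vanish identically up to $m=0$ or up to $m=1$. But $\partial_\xi\Im h\to\pm\Im\lambda\ne0$ at the first end, and $u\to2|\Im k^2|\neq0$ at the second.

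For (iii), the zeros of $\bar a$ and $b$ in $\CII$ are countable, so (i) applies to them. Their real zeros form null sets, by the boundary uniqueness theorem, and $k_1$ and $k_o$ are nonconstant analytic functions of $\xi$.
\end{proof}

From now on we move $\tilde B$ onto $\Gamma_0\cup\overline{\Gamma_0}$, where the bar on an arc denotes complex conjugation. Then $\Im h>0$ in $\Omega_1$ and $D$, and $\Im h<0$ in $\Omega_2$.

\paragraph{The limiting waves.}
Put $J(\varphi)=-i\begin{pmatrix}0&e^{i\varphi}\\e^{-i\varphi}&0\end{pmatrix}$. In the plane wave region, $\tilde B$ and $\tilde\varphi$ are to be omitted in what follows.

\begin{rhp}\label{model}
Given $\varphi,\tilde\varphi\in\R$, find $N(k)$ holomorphic off $B\cup\tilde B$, with at most fourth-root singularities at the branch points, such that $N^+=N^-J(\varphi)$ on $B$, $N^+=N^-J(\tilde\varphi)$ on $\tilde B$, and $N(\infty)=I$.
\end{rhp}

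We use the following known facts (\cite{KS} and \cite[Sections 4--6]{BM}). The problem has a unique solution. It has determinant $1$, lies in $SU(2)$ on $\R$, and depends continuously on the phases. Near a branch point $k_*$ it has the form $H(k)(k-k_*)^{-\sigma_3/4}C_0$, where $C_0$ is constant, $H$ is holomorphic, and $H^{\pm1}$, $C_0^{\pm1}$ are bounded uniformly in the phases. Finally, let $\Theta=xp+t\omega$ and
\begin{equation}\label{flow}
\varphi=\varphi_0+(\Theta^++\Theta^-)|_B,\qquad \tilde\varphi=\tilde\varphi_0+(\Theta^++\Theta^-)|_{\tilde B}.
\end{equation}
Then $Ne^{i\Theta\sigma_3}$ solves the Lax pair with potential $W=-2i\lim_{k\to\infty}kN_{12}$. The family $\cW_\xi$ consists of these solutions $W$, for all $\varphi_0,\tilde\varphi_0$. In the plane wave region $W=e^{i\varphi_0}$.

\section{The necessary condition: proof of Theorem \ref{t:nec}}\label{s:nec}

For $k\in G$, the Lax pair of each limiting wave has a solution that decays exponentially along the ray. We show that the same is true for $q$, and that this solution continues $\Phi v_-$.

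\begin{lemma}\label{l:transfer}
Let $q_n$, $W_n$ be locally uniformly bounded solutions of the NLS equation with $q_n-W_n\to0$ locally uniformly. Then their matrices $\Phi$ are bounded and differ by $o(1)$, locally uniformly in $(x,t,k)$.
\end{lemma}

\begin{proof}
Write $\Phi(x,t)=Y(x,t)\Phi(0,t)$, where $Y$ solves the $x$-equation. Then $Y$ is locally Lipschitz as a function of $q$ in the uniform norm. Choose $\chi\ge0$ in $C_c^\infty$ with integral $1$ and with support so close to $0$ that $Z(t)=\int\chi Y\,dx$ is within $\frac12$ of $I$. The matrix $U=\int\chi\Phi\,dx=Z\,\Phi(0,t)$ satisfies
\[
U_t=\Big(\int\chi TY\,dx\Big)Z^{-1}U .
\]
The only term involving a derivative of $q$ is $\int\chi Q_xY\,dx=-\int Q(\chi'+\chi X)Y\,dx$. So the coefficient is locally Lipschitz in $q$ in the uniform norm, and Gronwall's inequality finishes the proof.
\end{proof}

\paragraph{The decaying solution.}
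Continue $N$ and $h$ from $\Omega_2$ across $B^+$ to $G$, where now $\Im h=-u<0$. The two columns of $N$ at $(0,0)$ span the lines of solutions that decay along the ray as $t\to-\infty$ and as $t\to+\infty$, respectively. These lines are therefore determined by $W$. By compactness of the torus of phases, they depend continuously on $(W,k)\in\cW_\xi\times G$.

Assume \eqref{univ}, and fix a compact set $K_0\subset G$ and a large step $t_*$. Let $N_n$ be a model matrix of $W_{nt_*}$ at $(0,0)$, and put
\[
\Phi_n=\Phi(\xi nt_*,nt_*,k),\qquad A_n=N_{n+1}^{-1}\Phi_{n+1}\Phi_n^{-1}N_n .
\]
By \eqref{univ}, the translate of $W_{nt_*}$ by $(\xi t_*,t_*)$ differs from $W_{(n+1)t_*}$ by $o(1)$. Lemma~\ref{l:transfer} and the continuity of the lines then give, uniformly on $K_0$,
\[
A_n=\operatorname{diag}(a_n,a_n^{-1})+o(1),\qquad C^{-1}e^{t_*u}\le|a_n|\le Ce^{t_*u},
\]
with $C$ independent of $t_*$. Choose $t_*$ so that $|a_n|\ge4$.

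For large $n$, the M\"obius map induced by $A_n^{-1}$ on the slope $y_1/y_2$ sends the closed unit disk into itself, with Lipschitz constant at most $\frac12$. Hence, for large $n$, the lines $A_n^{-1}\cdots A_{n+j}^{-1}\,\C e_2$ converge uniformly on $K_0$ as $j\to\infty$. Their limit is holomorphic in $k$, and its vectors decay exponentially under the iteration. Since $\det\Phi=1$, every independent solution is unbounded. Pulling back by $\Phi_n^{-1}N_n$, we obtain a holomorphic map $\ell:G\to\mathbb{CP}^1$ such that $\Phi(\xi t,t,k)v$ is bounded as $t\to\infty$ exactly when $v\in\ell(k)$.

\paragraph{Identification with the Jost solution.}
The vector $\Phi(\xi t,t,k)v_-e^{it\theta}$ is holomorphic in $\{\Im k>0,\ |k|>2\}$ and tends to $e_2$ at infinity, by \eqref{largek}. It has norm $1$ on the real part of the boundary. On $|k|=2$ its norm is at most $Ce^{Ct}$, because the transfer matrices over steps of bounded length are bounded, by Lemma~\ref{l:transfer}. The maximum principle gives
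\[
|\Phi(\xi t,t,k)v_-|\le Ce^{t(C+\Im\theta)} .
\]
This tends to zero for all $k$ in an open subset of the first quadrant, since $\Im\theta\to-\infty$ along $\arg k=\pi/4$. So $\ell=\C v_-$ in the first quadrant, and by \eqref{cut}, $\ell=\C\tilde v^+$ on $B^+$.

Let $l$ be a local holomorphic vector spanning $\ell$. The vector $l/\det(l,v_-)$ does not depend on the choice of $l$, and is meromorphic in $D$. Since $\det(\tilde v,v_-)=1$ on the left side of $B^+$, it is continuous up to $B^+$ and equals $\tilde v$ there. This is the required continuation, and $r=-\det(v_+,\tilde v)/\bar a$ continues with it. \qed

\section{The sufficient condition: proof of Theorem \ref{t:suf}}\label{s:suf}

We take $x=\xi t$ until the last step. In each of $\Omega_1$, $\Omega_2$, $D$ we select the solution that should decay along the ray, namely $v_+$, $v_-$, $\tilde v$, respectively. Only these vectors need to be analytic. Zeros of $\bar a$ and $b$ away from the arcs play no role.

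\paragraph{The scalar function.}
Let $\Pi(k)=\prod_j(k-z_j)/(k-\bar z_j)$, where the $z_j$ are the poles of $\tilde v$ in $D$, with multiplicity. Let $\Gamma$ be the union of $B$, $\tilde B$ and $\Gamma_\infty\cup\overline{\Gamma_\infty}$, all oriented upwards. Define
\[
F=-2\ln\Pi\ \text{ on }B^+,\qquad F=-\ln(\Pi^2b)+i\omega_0\ \text{ on }\Gamma_0,\qquad F=-\ln\bar a\ \text{ on }\Gamma_\infty,
\]
and $F(\bar k)=-\overline{F(k)}$. The logarithms are continuous and $\ln\bar a(\infty)=0$. Put
\begin{equation}\label{gdef}
g(k)=\frac{\gamma(k)}{2\pi i}\int_\Gamma\frac{F(z)\,dz}{\gamma^+(z)(z-k)},\qquad s=\Pi\,e^{g-g(\infty)} .
\end{equation}
In the wedge, $\omega_0$ is fixed by $\int_\Gamma F\,dz/\gamma^+=0$. This is possible because $\int_{\tilde B}dz/\gamma^+\ne0$, and $\omega_0$ is real by symmetry. In both regions $g(\bar k)=-\overline{g(k)}$, and $g=g(\infty)+O(|k|^{-1}\ln|k|)$. Hence $|s|=1$ on $\R$, and by Plemelj's formulae
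\begin{equation}\label{sjump}
s^+\bar a=s^-\ \text{ on }\Gamma_\infty,\qquad s^+s^-=e^{-2g(\infty)}\ \text{ on }B,\qquad s^+s^-b=e^{i\omega_0-2g(\infty)}\ \text{ on }\Gamma_0 .
\end{equation}
Define real phases by
\begin{equation}\label{phases}
e^{i\varphi_0}=q_-e^{2g(\infty)},\qquad e^{i\tilde\varphi_0}=ie^{2g(\infty)-i\omega_0}.
\end{equation}
Let $W$ and $N$ be the corresponding limiting wave and model matrix.

Let $w$ denote $w_1=sv_+$ in $\Omega_1$, $w_2=v_-/s$ in $\Omega_2$, and $w_D=s\tilde v$ in $D$. In each region $w$ is holomorphic and nonzero, and $|w|=1$ on $\R$. By \eqref{cut} and \eqref{sjump},
\begin{equation}\label{rel}
\begin{aligned}
\det(w_1,w_2)&=1\ \text{ on }\Gamma_\infty,&\det(w_D,w_2)&=1\ \text{ on }\Gamma_i,\\
\det(w_D,w_1)&=-ie^{-i\tilde\varphi_0}\ \text{ on }\Gamma_0,\qquad& w_D&=-ie^{-i\varphi_0}w_2\ \text{ on }B^+ .
\end{aligned}
\end{equation}
The last relation lets us treat $G$ as a single region.

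Call the finite endpoints of $\Gamma_0,\Gamma_i,\Gamma_\infty$ \emph{vertices}. Lemma~\ref{l:jost} and the standard behavior of Cauchy integrals with H\"older densities \cite{Mus} show that $w$ is $C^{1/2}$ up to the boundary away from the vertices. At the vertices we have the following.
\begin{itemize}
\item At a real vertex $k_*$, in each closed sector, $w$ is a power of $k-k_*$ times a nonzero $C^{1/2}$ vector. The exponents are imaginary because $|w|=1$ on $\R$. They are opposite in the two sectors by \eqref{rel}.
\item At $\alpha$, the vector $w$ is nonzero and $C^{1/2}$ in each closed sector. Indeed, $F$ is Lipschitz on each arc near $\alpha$. Its value at $\alpha$ contributes to $g$ a constant in each sector plus $\gamma$ times a holomorphic function. The rest contributes $\gamma$ times a $C^{1/2}$ function.
\item At $i$, we have $s=s(i)e^{\lambda\sigma(k)}$ with $\sigma$ holomorphic and $|s(i)|=1$. The vector $y=\lambda^{1/2}w$ is continuous and nonzero on the closure of $G$ near $i$, and $(k-i)y'\to0$ along both sides of $\Gamma_i$. On the side of $D$ this is the hypothesis. On the other side it follows from Lemma~\ref{l:cont}(iii) and Cauchy's estimate, since $\Gamma_i$ is not tangent to $B$.
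\end{itemize}

\paragraph{The second column.}
We complete $w$ to a matrix of determinant $1$, independent of $t$:
\[
\mathcal C=(w,w^\sharp)\ \text{ in }\Omega_1\text{ and }D,\qquad \mathcal C=(w^\sharp,w)\ \text{ in }\Omega_2 .
\]
We require $\mathcal C$ to lie in $SU(2)$ on $\R$, to be continuous across $\Gamma_\infty$ and $\Gamma_i$, and to have jumps $J(\tilde\varphi_0)$ on $\Gamma_0$ and $J(\varphi_0)$ on $B^+$. By \eqref{rel} these requirements are consistent. They prescribe $w^\sharp$ on $\partial\Omega_1$ and $\partial G$. Since $\det\mathcal C=1$, any smooth extension satisfies
\[
\db w^\sharp=fw
\]
for a scalar $f$. It suffices to construct $w^\sharp$ locally, because a partition of unity preserves the requirements and adds only a bounded term to $f$.

Locally, choose a constant vector $e$ with $\det(w,e)\ne0$, and write $w^\sharp=\pm e/\det(w,e)+cw$. Then $f=\db c$, and $c$ is prescribed on the boundary. Let $\sd$ be the distance to $\{u=0\}$, and $\sr$ the distance to the nearest vertex.

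At an interior point take $c=0$. At an ordinary boundary point $c$ is $C^{1/2}$, and Whitney's extension \cite[Chapter VI]{St} gives $|f|\le C\sd^{-1/2}$.

In a sector at $\alpha$, the function $c$ is $C^{1/2}$ on each of the two sides, with limits $c_1$, $c_2$. Let $\hat c$ be a smooth function of the angle that equals $c_j$ near the $j$th side. Extend $c-\hat c$ by Whitney's theorem, and put $\hat f=\db\hat c$. At a real vertex do the same after factoring out of $c$ the inverse square of the power in $w$; this factor is bounded, and is included in $\hat f$. In both cases
\[
|f-\hat f|\le C\sd^{-1/2}.
\]

Near $i$, use $\lambda$ as coordinate on $G$. The two sides of $\Gamma_i$ are exchanged by $\lambda\mapsto-\lambda$. On both sides $c=\kappa_0\det(y(-\lambda),e)/\det(y(\lambda),e)$, and the constant $\kappa_0$ is the same because it is fixed by $\det\mathcal C=1$. So $c\to\kappa_0$ and $(k-i)c'\to0$ on both sides. Interpolating in the angle on circles about $i$ gives $f=o(\sr^{-1})$.

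For large $k$, replace $\pm e/\det(w,e)$ by $v_-/(s\bar a)$ in $\Omega_1$ and by $sv_+/\bar a$ in $\Omega_2$. Then $c=0$ on $\Gamma_\infty$. On real unit intervals the $C^{1/2}$ norm of $c$ is $O(1/|k|)$, by Lemma~\ref{l:jost}. We extend $c$ with support in $\Im k\le1$, so that $c=O(1/k)$ and $|f|\le C|k|^{-1}\sd^{-1/2}$.

\paragraph{The $\db$ problem.}
In $\C^+$ put
\[
M(k)=\Phi(\xi t,t,k)\,\mathcal C(k)\,e^{-ith\sigma_3},
\]
and extend it by $M(\bar k)=\sigma_2\overline{M(k)}\sigma_2$. There is no jump across $\R$, because $M\in SU(2)$ there. The only jumps of $M$ are on $B$ and $\tilde B$, and by \eqref{flow} they are those of $N$ at $(\xi t,t)$. Moreover $\db M=MY_0$, where $Y_0$ has a single nonzero entry, of modulus $|f|e^{-2tu}$. By Lemma~\ref{l:jost}, $M\to I$ at infinity and
\begin{equation}\label{rec}
q(\xi t,t)=-2i\lim kM_{12}\qquad\text{along }\arg k=\pi/4 .
\end{equation}

\paragraph{Local parametrices.}
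Near a real vertex or $\alpha$, let $\hat{\mathcal C}$ be obtained from $\mathcal C$ by freezing the $C^{1/2}$ factor of $w$ at the vertex and using $\hat c$ in place of $c$. It satisfies the same relations on the boundary as $\mathcal C$. Near each side of a sector, its column $\hat w^\sharp$ is a constant multiple of the continued vector $\hat w$ of the neighboring sector. Consequently, for any holomorphic invertible $\hat\Phi(k)$, the matrix
\[
P_*=\hat\Phi\,\hat{\mathcal C}\,e^{-ith\sigma_3}
\]
has the same jumps as $M$, and satisfies the same $\db$ equation with $\hat f$ in place of $f$. We choose $\hat\Phi$ so that
\begin{equation}\label{match}
P_*N^{-1}=I+O(t^{-1/2})\quad\text{on a fixed small annulus about the vertex.}
\end{equation}
The special functions are the usual ones \cite{DZ,DKMVZ}.

At a real vertex let $z^2=\pm(h-h(k_*))$, with $z$ conformal and increasing along $\R$. Multiply $M$ and $N$ on the right, sector by sector, by the same constant unitary matrices, which does not change $MN^{-1}$. We may thus assume that $N$ is holomorphic near $k_*$ and that the exponential factor is $e^{-itz^2\sigma_3}$. We may also assume that $\hat w=z^{-i\nu}y_1$ is the first column in the right sector, and $\hat w=z^{i\nu}y_2$ is the second column in the left sector. Then
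\[
|y_1|=1,\qquad|y_2|=e^{\pi\nu},\qquad\det(y_1,y_2)=1,
\]
and in particular $\nu\ge0$. Consider Weber's system
\[
\frac{d\mathcal F}{dZ}=\begin{pmatrix}2iZ&\varkappa\\-\bar\varkappa&-2iZ\end{pmatrix}\mathcal F,\qquad|\varkappa|^2=4\nu .
\]
It has solutions $Z^{i\nu}e^{iZ^2}(e_1+O(1/Z))$ and $Z^{-i\nu}e^{-iZ^2}(e_2+O(1/Z))$, recessive in the first and second quadrants. Each expansion is also valid inside the two adjacent quadrants. The flow is unitary on $\R$, so their values at $Z=0$ have norms $1$ and $e^{\pi\nu}$, and determinant $1$. Their inner product therefore has the same modulus as that of $y_1,y_2$, and its argument can be adjusted through $\arg\varkappa$. So there is a fundamental matrix with $\mathcal F(0)\in SU(2)$ for which $\mathcal Fy_1$ and $\mathcal Fy_2$ are these solutions. Take
\[
\hat\Phi=N\,t^{-i\nu\sigma_3/2}\,\mathcal F(\sqrt t\,z).
\]
The expansions give \eqref{match}, and show that $P_*^{\pm1}$ is uniformly bounded. Where $\hat c$ varies with the angle, it multiplies a recessive solution and causes an exponentially small error on the annulus.

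At $\alpha$ let $h-h(\alpha)=\pm\frac{2i}3z^{3/2}$. In each of the three sectors, the decaying column of $Ne^{ith\sigma_3}$ is a constant multiple of
\[
H(k)\,z^{-\sigma_3/4}(1,-1)^Te^{-\frac23tz^{3/2}},
\]
for a suitable branch of $z^{1/2}$. Here $H$ is holomorphic, uniformly bounded and of determinant $1$, and is the same in all sectors. In each sector take the recessive solution $\mathsf a$ of Airy's equation for which $Ht^{\sigma_3/6}(\mathsf a,\mathsf a')^T(t^{2/3}z)$ is asymptotic to this column. The Wronskian of two such solutions can be computed on their common side. Since $N$ and $M$ have the same jumps, it equals the determinant of the corresponding frozen vectors $\hat w$. Three pairwise independent vectors in $\C^2$ are determined up to $SL_2(\C)$ by their pairwise determinants. So one unimodular fundamental matrix $\mathcal F$ of the Airy system maps the three vectors $\hat w$ to these three solutions. Take
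\[
\hat\Phi=H\,t^{\sigma_3/6}\mathcal F(t^{2/3}z).
\]
The Airy expansions give \eqref{match}, with error $O(1/t)$. They also give
\begin{equation}\label{airy}
P_*=H(k)\,(\sr+t^{-2/3})^{-\sigma_3/4}P_1,\qquad P_1^{\pm1}\text{ uniformly bounded}.
\end{equation}
At $\bar\alpha$ we use symmetry. No parametrix is used at $\pm i$.

\paragraph{The limit $t\to\infty$.}
Near each real vertex and near $\alpha$, $\bar\alpha$, put $P=(I+\chi(P_*N^{-1}-I))N$. Here $\chi$ is a cutoff equal to $1$ inside the annulus and to $0$ outside it. Put $P=N$ elsewhere. Then $\cE=MP^{-1}$ has no jumps. In the Appendix we prove that
\begin{equation}\label{err}
\lim k(\cE-I)=O(t^{-1/2})\qquad\text{along }\arg k=\pi/4 .
\end{equation}
With \eqref{rec}, this gives $q(\xi t,t)=W(\xi t,t)+O(t^{-1/2})$.

Finally, apply this result to $q(\cdot+x',\cdot)$, where $|x'|\le L$. The hypotheses and all bounds are uniform in $x'$. The coefficient $\bar a$ is unchanged and $b$ is multiplied by $e^{-2i\lambda x'}$. So $se^{ix'(\lambda-p)}$ serves as the scalar function, and the phases change exactly as in \eqref{flow}. The limiting wave is therefore $W(\cdot+x',\cdot)$, and \eqref{asy} follows. \qed

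\begin{remark}
In the plane wave region, suppose that $\Pi=1$ and that there is no discrete spectrum. Then \eqref{gdef} gives $g(\infty)=\frac1{\pi i}\Re\int_{\Gamma_\infty}\lambda^{-1}\ln\bar a\,dz$. Deform $\Gamma_\infty$ onto $(-\infty,k_1]$, where $|\bar a|^{-2}=1+|r|^2$. We obtain $g(\infty)=ig_\infty$, with
\begin{equation}\label{ginf}
g_\infty=\frac1{2\pi}\int_{-\infty}^{k_1}\frac{\ln(1+|r(z)|^2)}{\sqrt{1+z^2}}\,dz .
\end{equation}
This is the constant of \cite{BM}, with its integral over $B$ evaluated.
\end{remark}

\section{Exponential tails: proof of Theorem \ref{t:exp} and Corollary \ref{c:iff}}\label{s:exp}

\paragraph{The two constants.}
Let $\xi=-4\sqrt2$ and $\Re k=-n/\sqrt2$. Since $\Re\lambda\,\Im\lambda=\Re k\,\Im k$, the equation $\Im\theta=0$ in $\CII$ is equivalent to $(\Re\lambda)^2=n(4-n)/2$. Combining this with $\Re\lambda^2=\Re k^2+1$, we find on $\Gamma_i$
\[
(2\Im\lambda)^2=\frac{2n(1-n)^2}{2-n},\qquad0\le n\le1 .
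\]
The maximum is attained at $n=(3-\sqrt5)/2$ and equals $5\sqrt5-11$. Since $\Im\lambda$ is harmonic and vanishes on $\Sigma$, its maximum on $\overline{D(-4\sqrt2)}$ is $\ep_1/2$.

In $\CII$ the derivative $\lambda'=(1+k^{-2})^{-1/2}$ lies in the fourth quadrant. So $\Im\lambda$ increases strictly as $k$ moves up or to the left. Its maximum on $\overline\cU$ is therefore $\ep_2/2$, and is attained only at points $\alpha(m)$. There are finitely many such points, because $\Im\lambda(\alpha(m))$ is positive and analytic on $(0,1)$ and tends to $0$ at both ends.

Lemma~\ref{l:union} gives $\ep_1\le\ep_2$. On $|k|=1$ we have $(\Im\lambda)^2=|\Re k|-|\Re k|^2\le\frac14$, so $|\alpha|<1$ gives $\ep_2<1$. The decimal value of $\ep_2$ is a numerical evaluation and is not used in any proof.

\paragraph{Proof of (i) and (ii).}
If $\Im\lambda<\ep/2$ on $\overline{D(\xi)}$, then by Lemma~\ref{l:cont}(i) the continuation required in Theorem~\ref{t:suf} exists and has no poles. If $\ep\ge\ep_1$, this is the case for every $\xi<-4\sqrt2$, by Lemma~\ref{l:move}(ii). If $\ep\ge\ep_2$, it is the case for every $\xi$ in the wedge, unless one of the finitely many maximum points lies on $\partial D(\xi)$. By Lemma~\ref{l:move}(i), this excludes only countably many rays. Regularity for almost every ray follows from Lemma~\ref{l:move}(iii). Without discrete spectrum every $\xi<-4\sqrt2$ is regular, and \eqref{ginf} applies. \qed

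\paragraph{Proof of Corollary \ref{c:iff}.}
Necessity follows from Theorem~\ref{t:nec} and Lemma~\ref{l:move}(ii). Conversely, let $\xi<-V$. The points of $D(-V)$ close to $\Sigma\cap\partial D(\xi)$ form a connected set adjacent to $B^+$. On this set the given continuation agrees with that of Lemma~\ref{l:cont}(i). So $\Psi_{-1}$ is meromorphic near $\overline{D(\xi)}$ on the Riemann surface of $\lambda$, has no poles on $\Sigma$, and has the correct values there. For almost every $\xi$, no pole lies on $\Gamma_i$ and the ray is regular, by Lemma~\ref{l:move}. Theorem~\ref{t:suf} applies. \qed

\paragraph{Data with non-universal rays.}

\begin{lemma}\label{l:ex}
Let $k_*\in\CII$ and write $2\lambda(k_*)=\kappa+i\ep$. Let $\psi$ be real and smooth, with
\[
\psi(x)=x^{-2}e^{\ep x}\cos\kappa x\ \ (x\le-1),\qquad\psi(x)=0\ \ (x\ge1),\qquad\int_\R\psi\,dx<0 .
\]
For small $\eta>0$ the datum $1+\eta\psi$ satisfies \eqref{exp} and has no discrete spectrum. Suppose that $k_*$ is joined to $B^+$ by a path in $D(\xi)$ on which $\Im\lambda<\ep/2$ except at $k_*$. Then neither $\xi$ nor any nearby ray is universal.
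\end{lemma}

\begin{proof}
The Neumann series gives
\[
d\,\bar a=\det(\Psi_{+1},\Psi_{-2})=d+\eta d_1+O(\eta^2),
\]
uniformly on $\C^+\setminus B$ and up to its boundary. Here $d_1$ is bounded and continuous, and $d_1(i)=-2\int\psi>0$. At a zero we would have $d=O(\eta)$, so $k$ would be near $i$. There $d=-2i\lambda+O(\lambda^2)$ with $\Im\lambda\ge0$, so $\Re d\ge-C\eta^2$. The real part of the expansion is then positive, a contradiction.

Write $\Psi_{-1}(x,0,k)=E_-(y_1,y_2)^T$ and $n=e^{2i\lambda x}y_2/y_1$. The $x$-equation becomes
\[
n_x=-\frac{\eta\psi}\lambda\big(ke^{2i\lambda x}+2in+ke^{-2i\lambda x}n^2\big),\qquad n(-\infty)=0 .
\]
Let $k$ be near $k_*$, with $\Im\lambda<\ep/2$. Then $|\psi e^{2i\lambda x}|\le x^{-2}$ and $|e^{-2i\lambda x}|\le1$ for $x\le-1$. So $n$ is uniformly bounded and holomorphic in $k$ for $x\le x_1$, where $x_1$ is fixed and sufficiently negative. Differentiation in $k$ gives
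\[
\partial_x(\partial_kn)=O(e^{\ep x})\,\partial_kn-\frac{2i\eta k^2}{\lambda^2}\,x\psi e^{2i\lambda x}+O(x^{-2}).
\]
The integrating factor, normalized at $-\infty$, is $1+O(e^{\ep x})$. Hence
\[
\partial_kn(x_1)=c(k)\int_{-\infty}^{x_1}\frac{e^{(\ep+2i\lambda-i\kappa)x}+e^{(\ep+2i\lambda+i\kappa)x}}x\,dx+O(1),
\]
with $c(k)$ bounded away from zero. As $k\to k_*$, the first exponent tends to $0$ and the second to $2i\kappa\ne0$. So $\partial_kn(x_1)$ diverges logarithmically, while $n(x_1)$ stays bounded. Thus $n(x_1)$ is not meromorphic at $k_*$.

If $\xi$ were universal, the continuation of Theorem~\ref{t:nec} would agree with the present one along the path, and $n(x_1)$ would be meromorphic at $k_*$. The path remains in the lens when $\xi$ is perturbed, so the same argument applies to nearby rays.
\end{proof}

\paragraph{Proof of (iii).}
Let $0<\ep<\ep_1$. By Lemma~\ref{l:move}(ii), some $D(\xi)$ with $\xi<-4\sqrt2$ contains a point where $\Im\lambda>\ep/2$. Join it to $B^+$ within $D(\xi)$, and let $k_*$ be the first point of the path, starting from $B^+$, at which $\Im\lambda=\ep/2$. If instead $0<\ep<\ep_2$, choose $\xi$ in the wedge and $k_*\in R(\xi)$ with $\Im\lambda(k_*)=\ep/2$, and join $k_*$ to $B^+$ horizontally. In both cases Lemma~\ref{l:ex} applies. \qed

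\begin{remark}\label{r:baire}
Take $k_*$ close to $i/2$. Then the rays in any prescribed compact subset of $(-\infty,0)$ are all non-universal, for a datum that satisfies \eqref{exp} with a small $\ep>0$. The plane wave formula then fails even if it is read one ray at a time. Indeed, suppose that $q(\xi t,t)=q_-e^{2ig_\infty(\xi)}+O(t^{-1/2})$ for each $\xi$ in an interval. By Baire's theorem the estimate is uniform on a subinterval, and the interior rays of that subinterval are universal.
\end{remark}

\section{Algebraic tails: proof of Theorem \ref{t:alg}}\label{s:alg}

On $\overline\cU$ we have $\Re\lambda^2\ge0$. By Lemma~\ref{l:union}, it follows that $\arg\lambda\in[\frac{3\pi}4,\pi]$ on $\overline{D(\xi)}\setminus\{i\}$. By Lemma~\ref{l:cont}(ii), $\tilde v$ is holomorphic near this set. The statements on regular rays now follow from Lemma~\ref{l:move}(iii). The construction of Section~\ref{s:suf} applies with $\Pi=1$, except near $\pm i$, where the Jost columns need not be continuous. There we use the scattering problem itself, at a complex value of $x$, as a parametrix.

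\paragraph{The parametrix at the branch point.}
The function $\zeta=(h-h(i))/\lambda$ is holomorphic and nonzero near $i$. The product $\lambda\zeta$ is real on $\Gamma_i$, where $\arg\lambda\in[\frac{3\pi}4,\pi]$, and has negative imaginary part on the imaginary axis above $i$. Hence $\arg(-\zeta(i))\in[0,\frac\pi4]$. Since $s=s(i)e^{\lambda\sigma}$, we can write
\[
se^{-ith}=e^{i\chi_0}e^{-i\lambda Z},\qquad Z(k)=t\zeta(k)+i\sigma(k),\qquad\chi_0\in\R .
\]
For $k$ in a fixed small disk about $i$ and for large $t$, the point $Z(k)$ lies in a closed subsector of the sector of analyticity. Let $\Phi_0(z,k)$ be the continuation of $\Phi(x,0,k)$ to that sector, and put
\[
P_*=H\,\Phi_0(Z(k),k)\,\mathcal C\,e^{-ith\sigma_3},\qquad H=Ne^{-i\chi_0\sigma_3}\big(d^{-1/2}E_-\big)^{-1}.
\]
The matrix $H$ has no jump on $B$ and at most a square-root singularity at $i$. It is therefore holomorphic and uniformly bounded, with determinant $1$. The quotient
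\[
MP_*^{-1}=\Phi(\xi t,t,k)\,\Phi_0(Z(k),k)^{-1}H^{-1}
\]
is holomorphic in the whole disk, so $w^\sharp$ need not be defined near $i$.

We claim that, on a fixed annulus about $i$,
\begin{equation}\label{match2}
P_*N^{-1}=I+O(t^{1-\beta}).
\end{equation}
For the column $w$ this is Lemma~\ref{l:cont}(ii). In the part of the annulus near $\Gamma_i$, choose $w^\sharp$ to be the analytic continuation of the vector $w$ from the other side. The same lemma then applies to it. In the rest of the annulus $|\Im(\lambda\zeta)|=u\ge c>0$. So along the ray in the direction $\zeta(k)$ the limiting system has a uniform exponential dichotomy, and $w$ gives the decaying solution. Levinson's theorem \cite[Chapter 3, Section 8]{CL} provides a growing solution whose relative error is bounded by a constant times the integral of $|q-q_-|$ beyond $|z|/2$, plus $O(e^{-c|z|})$. This error is $O(|z|^{1-\beta})$. The vector $w^\sharp$ differs from the initial value of that solution, suitably normalized, by a bounded multiple of $w$, whose contribution is $O(e^{-2tu})$. This proves \eqref{match2}.

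Glue $P_*$ to $N$ with a cutoff as before, and use symmetry at $-i$. In the inner disks $\cE$ is holomorphic, so in the Appendix we may replace $M$, $P$ and the weight there by $\cE$, $I$ and $1$. The two new annuli add $O(t^{1-\beta})$ to the function $y$ in \eqref{ybound}. Hence \eqref{err} holds with $O(t^{-1/2}+t^{1-\beta})$. The translation argument is unchanged.

\paragraph{Sharpness of the angle.}
By \eqref{mod}, at $k=\alpha$ we have $\Re\lambda^2/|\lambda^2|=m'K/E$, which tends to $0$ as $m\to1$. So $\arg\lambda(\alpha)\to3\pi/4$. Given $\vartheta<\pi/4$, we can therefore choose $k_*$ in some $R(\xi)$ with $2\lambda(k_*)=\kappa+i\ep$ and $\ep/|\kappa|>\tan\vartheta$. The tail $z^{-2}e^{\ep z}\cos\kappa z$ of Lemma~\ref{l:ex} is holomorphic and decays exponentially in the sector of half-angle $\vartheta$. The corresponding solution has an open interval of non-universal rays. \qed

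\section{Discussion and concluding remarks}\label{s:disc}

Whether the universal behavior occurs on a ray $\xi<0$ is governed by the left tail of the datum, through its spectral data in the lens. The size of the perturbation is not the deciding factor. A Lorentzian of any amplitude with $r\not\equiv0$ produces the universal wedge, while an arbitrarily small and exponentially decaying perturbation need not.

The thresholds $\ep_1$ and $\ep_2$ are exact, endpoints included, and Corollary~\ref{c:iff} is an equivalence. In general, however, Theorems \ref{t:nec} and \ref{t:suf} differ by the behavior of the continuation at $\partial D(\xi)$, and we have not closed this gap in the wedge. Our data are also smoother than those in the statement of \cite{BM}, which mentions no derivatives. Theorem~\ref{t:suf} makes no claim on rays that are not regular; these include the paths of solitons \cite{BLM}. We have not treated $\xi=0$ or $\xi=\pm4\sqrt2$.

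It would be interesting to describe the solution on the non-universal rays of Lemma~\ref{l:ex}. Analytic tails that are not integrable also remain open.

\section*{Appendix: estimation of the error}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We prove \eqref{err}. The matrix $\cE=MP^{-1}$ is continuous off $\pm i$, is $O(|k\mp i|^{-1/2})$ at these points, and tends to $I$ at infinity. Put $\hat f=0$ away from the local parametrices. By \eqref{match},
\begin{equation}\label{ybound}
\db\cE=MYP^{-1},\qquad|Y|\le Cy,\qquad y=|f-\hat f|e^{-2tu}+t^{-1/2}\mathbf 1_{\rm annuli}.
\end{equation}
On bounded sets away from $\pm i$ we have $|f-\hat f|\le C\sd^{-1/2}$. At the branch points $\pm i,\alpha,\bar\alpha$ we have $|f-\hat f|=o(1)(\sr\sd)^{-1/2}$. For large $k$, the function $f$ is supported in $|\Im k|\le1$ and is $O(|k|^{-1}\sd^{-1/2})$. On the support of $y$ we have $u\ge c\,\sd|h'|$. The size of $|h'|$ is $\sr$ at real vertices, $\sr^{1/2}$ at $\alpha$, $\sr^{-1/2}$ at $i$, and $|k|$ at infinity.

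The singularities at $\pm i$ are too weak to contribute to the Cauchy--Pompeiu formula, so
\begin{equation}\label{cp}
M(k)=P(k)+\frac1\pi\iint\frac{M(z)Y(z)P(z)^{-1}P(k)}{k-z}\,dA(z).
\end{equation}

\paragraph{Weights.}
In fixed small disks about the branch points, put $\rho=\sr$ at $\pm i$ and $\rho=\sr+t^{-2/3}$ at $\alpha,\bar\alpha$, and put $\Lambda=\sr^{-1/8}\rho^{-1/4}$. Elsewhere put $\rho=\Lambda=1$. By \eqref{airy} and the local form of $N$, in each disk $P=H_0\rho^{-\sigma_3/4}P_1$, where $H_0$ is constant and $H_0^{\pm1}$, $P_1^{\pm1}$ are uniformly bounded. The holomorphic factor can be frozen at the center because $\sr\rho^{-1/2}$ is small. Thus $|P^{\pm1}|\le C\rho^{-1/4}$ everywhere. Let $\|M\|=\sup|M|/\Lambda$. This is finite for each $t$, and $\|P\|\le C$.

\paragraph{The integral estimate.}
We have
\begin{equation}\label{l1}
\iint\Lambda\rho^{-1/4}y\,dA=O(t^{-1/2}).
\end{equation}
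Indeed, integrate first across the zero set of $u$, using
\[
\int_0^\infty\sd^{-1/2}e^{-ct\sd|h'|}\,d\sd\le C(t|h'|)^{-1/2}.
\]
What remains is $t^{-1/2}$ times an integral along the zero set. Its integrand is $O(\sr^{-1/2})$ at real vertices, $O(\sr^{-7/8})$ at branch points, and $O(|k|^{-3/2})$ at infinity.

\paragraph{The operator estimate.}
We claim that
\begin{equation}\label{op}
\sup_k\frac1{\Lambda(k)}\iint\frac{\Lambda(z)\,y(z)\,|P(z)^{-1}P(k)|}{|k-z|}\,dA(z)\to0,\qquad t\to\infty .
\end{equation}
Fix a small $\delta>0$. Suppose first that $z$ is within $\delta$ of a branch point and that $k$ lies in the disk about the same point. Then
\[
\frac{\Lambda(z)}{\Lambda(k)}\,|P(z)^{-1}P(k)|\le C\Big(\frac{\sr(k)}{\sr(z)}\Big)^{1/8}+C\Big(\frac{\sr(k)}{\sr(z)}\Big)^{5/8}.
\]
The integral of the right side against $(\sr\sd)^{-1/2}|k-z|^{-1}dA(z)$ is bounded independently of $k$. To see this, sum over the dyadic annuli $\sr(z)\approx2^j\sr(k)$. They contribute $O(2^{-j/8})$ for $j\ge0$ and $O(2^{3j/8})$ for $j<0$. Because of the factor $o(1)$ in the bound for $f-\hat f$, this part of \eqref{op} tends to zero with $\delta$, uniformly in $t$.

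If $z$ is within $\delta$ of a branch point and $k$ is outside its disk, the contribution is $O(t^{-1/2})$ by \eqref{l1}.

The remaining $z$ contribute at most $C_\delta\sup_k\iint y\,|k-z|^{-1}dA$. Here the annulus term is $O(t^{-1/2})$. In the other term, the set $\sd<\delta'$ gives $O(\sqrt{\delta'}\,|\ln\delta'|)$ uniformly in $t$, and its complement gives an exponentially small amount. Let $t\to\infty$, then $\delta'\to0$, and then $\delta\to0$. This proves \eqref{op}.

By \eqref{cp} and \eqref{op}, $\|M\|\le C+o(1)\|M\|$, so $\|M\|$ is bounded as $t\to\infty$. The support of $y$ lies in a horizontal strip. Dominated convergence and \eqref{l1} therefore give, along $\arg k=\pi/4$,
\[
\lim k(\cE-I)=\frac1\pi\iint MYP^{-1}\,dA=O(t^{-1/2}).\qquad\qed
\]

\end{document}
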